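\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lipschitz-like convergence of the
quasi-reversibility method for a hyperbolic inverse source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of L.~H.~Nguyen on the
recovery of the source in a hyperbolic equation from lateral Cauchy data. The
theorem says that the quasi-reversibility method converges at the rate
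$O(\delta+\sqrt\alpha)$, where $\delta$ is the noise level and $\alpha$ is the
regularization parameter. Our proof consists of one multiplier identity and
Gr\"onwall's inequality. It quotes no Carleman estimate and needs neither
cut-off functions nor a weighted inequality for the Volterra integral. It also
gives an explicit observation time, and it bounds the error in the source in
$H^1$ rather than $L^2$.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the convergence proof for the numerical
method of Nguyen \cite{N} for a hyperbolic inverse source problem (ISP). That
method eliminates the unknown source, at the price of a Volterra integral, and
solves the resulting Cauchy problem by the quasi-reversibility method of
Latt\`es and Lions \cite{LL}. The main result, \cite[Theorem 5.1]{N}, is a
Lipschitz-like rate of convergence for the regularized solutions.

The use of Carleman estimates for such problems began with Bukhgeim and
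Klibanov \cite{BuK}. Klibanov and Malinsky \cite{KM} combined them with energy
estimates in both directions of time to obtain Lipschitz stability from lateral
Cauchy data; see the survey \cite{K}. The proof in \cite{N} belongs to this
line of work. It quotes a pointwise Carleman estimate and a weighted Volterra
inequality from \cite{BeK}, and it uses two cut-off functions.

The simplest related argument that we know is due to Huang, Imanuvilov and
Yamamoto \cite{HIY}, who treat constant wave speed, with Neumann data on a part
of the boundary. They avoid cut-offs by keeping the terms at the final time and
absorbing them at the end. Their proof of stability for the ISP still quotes a
Carleman estimate with two large parameters. It also needs a reflection in
time, a second weighted estimate to reach $t=0$, and a limiting argument for
the source term. Oksanen and Uhlmann \cite[Section 4]{OU} prove observability
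for variable speed without cut-offs. Their observation time grows with the
Carleman parameter, so here it would depend on the lower order coefficients.

We remove these auxiliary steps by working with the weighted error $v=Wz$,
where $W$ is the Carleman weight, and by using the following facts.
\begin{enumerate}
\item The nonlocal part of the equation is a multiple of $z(x,0)$, and
$W|z(x,0)|\le|v(x,0)|$. It is therefore absorbed along with the first order
terms. Adding $z(x,0)^2$ to the energy density disposes of it in the energy
estimate as well.
\item The multiplier identity for $v$ is one product rule, applied three
times. Its sign has to be checked only where $W\ge1$. Everything that comes
from the set $\{W\le1\}$ is bounded by the unweighted energy times a power of
the Carleman parameter.
\end{enumerate}
The individual tools are known; our contribution is their arrangement into a
complete proof of about two pages. For constant speed, our multiplier is the
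one used by Baudouin, de Buhan and Ervedoza \cite[Section 2.2]{BBE}, following
\cite{LRS}, and their estimate also keeps a remainder in a region where the
weight is small. The final absorption is that of \cite[Section 5]{HIY}.
Bounding the weight by its value at $t=0$ is standard, see e.g.\ \cite{SU}, and
so is comparing a Tikhonov minimizer with a competitor \cite{EHN}.

Sections \ref{sec problem}--\ref{sec QR} recall the problem and the method of
\cite{N}. The theorem is stated and proved in Section \ref{sec conv}, and
Section \ref{sec rem} contains some final remarks.

\section{The problem statement}\label{sec problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with piecewise smooth
(Lipschitz) boundary. Put $Q=\Omega\times(0,T)$ and
$\Sigma=\partial\Omega\times(0,T)$. With $\calA=\Delta+B(x)\cdot\nabla+a(x)$,
let $u$ solve
\begin{equation}\label{forward}
 c(x)u_{tt}=\calA u+p^*(x)h(x,t)\ \text{ in }\R^d\times(0,\infty),\qquad
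 u(\cdot,0)=f,\quad u_t(\cdot,0)=g.
\end{equation}
The functions $a,B,c,f,g,h$ are known. We write $h_0=h(\cdot,0)$ and
$h_1=h_t(\cdot,0)$.

\begin{problem*}[ISP]
Suppose that $h_0$ does not vanish on $\overline\Omega$. Find $p^*$ in $\Omega$
from $F=u|_\Sigma$ and $G=\partial_\nu u|_\Sigma$.
\end{problem*}

We work in the smooth setting of \cite{N} and use only the following part of
it. The coefficient $c$ is $C^1$, and the equation is hyperbolic, so that
$c\ge c_0>0$. The functions $a$, $B$ and $h_{tt}$ are bounded on $Q$, and
$u\in C^4(\overline Q)$. Finally, a nowhere vanishing function
$\tilde h\in C^2(\overline Q)$ is fixed with $\tilde h(\cdot,0)=h_0$ and
$\tilde h_t(\cdot,0)=h_1$; the choice suggested in \cite{N} is
$h_0\exp(th_1/h_0)$.

\section{The integro-differential equation}\label{sec volterra}

Define
\begin{equation}\label{L}
 \calL w=\frac{(c\,\partial_t^2-\calA)(\tilde hw)-c\,h_{tt}\,w(x,0)}{\tilde h},
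 \qquad
 \mathcal F=-\frac{h_{tt}\,\calA f}{h_0\tilde h},
 \qquad
 \Psi=\frac{h_0\calA g-h_1\calA f}{c\,h_0^2}.
\end{equation}
The substitution $w(x,0)=w(x,t)-\int_0^tw_t(x,s)\,ds$ shows that $\calL$ is the
Volterra integro-differential operator of \cite{N}. We leave it in the form
\eqref{L}.

\begin{Proposition}[\cite{N}]\label{prop w}
The function $w^*=u_{tt}/\tilde h$ satisfies $\calL w^*=\mathcal F$ in $Q$ and
$w^*_t(\cdot,0)=\Psi$ in $\Omega$. Moreover,
\begin{equation}\label{p}
 p^*=c\,w^*(\cdot,0)-\calA f/h_0,
\end{equation}
and the values of $w^*$ and $\partial_\nu w^*$ on $\Sigma$ are, respectively,
\begin{equation}\label{data}
 \zeta=F_{tt}/\tilde h,\qquad
 \xi=(\tilde h\,G_{tt}-F_{tt}\,\partial_\nu\tilde h)/\tilde h^2 .
\end{equation}
\end{Proposition}

\begin{proof}
At $t=0$, equation \eqref{forward} and its time derivative read
$cu_{tt}=\calA f+p^*h_0$ and $cu_{ttt}=\calA g+p^*h_1$. These give \eqref{p}
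and $w^*_t(\cdot,0)=\Psi$. Differentiating \eqref{forward} twice gives
$(c\,\partial_t^2-\calA)(\tilde hw^*)=p^*h_{tt}$, which is
$\calL w^*=\mathcal F$ by \eqref{p}. The quotient rule gives \eqref{data}.
\end{proof}

The final formula for $\Psi$ printed in \cite{N} omits $a$ and $h_1$. This is
immaterial below, where only the equality $w_t^*(\cdot,0)=\Psi$ is used.

Let $P=c\,\partial_t^2-\Delta$. Besides linearity, all that we need about
$\calL$ is the bound
\begin{equation}\label{lower}
 |\calL w-Pw|\le C\big(|w_t|+|\nabla w|+|w|+|w(x,0)|\big)\quad\text{in }Q,
\end{equation}
which is clear from \eqref{L}. In particular, $\calL:H^2(Q)\to L^2(Q)$ is
bounded.

\section{The quasi-reversibility method}\label{sec QR}

From now on, $\zeta^*,\xi^*$ denote the functions \eqref{data} for exact
measurements, and $\zeta,\xi$ denote their noisy counterparts. As in \cite{N},
we assume that $w^*\in H^3(Q)$ and that the set
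\[
 K=\{w\in H^3(Q):\ w_t(\cdot,0)=\Psi,\ \ w|_\Sigma=\zeta,\ \
 \partial_\nu w|_\Sigma=\xi\}
\]
is not empty. Then $K$ is a translate of the closed subspace
\[
 H=\{z\in H^3(Q):\ z_t(\cdot,0)=0,\ \ z|_\Sigma=\partial_\nu z|_\Sigma=0\}.
\]
For $\alpha>0$, the functional
\[
 \J_\alpha(w)=\|\calL w-\mathcal F\|_{L^2(Q)}^2+\alpha\|w\|_{H^3(Q)}^2
\]
is continuous, coercive and strictly convex on $H^3(Q)$. Hence it has a unique
minimizer $w_\alpha$ on $K$, the \emph{regularized solution}. The computed
source is $p_{\delta,\alpha}=c\,w_\alpha(\cdot,0)-\calA f/h_0$.

The set $\mathcal H=K-w^*$ consists of the functions $\calE\in H^3(Q)$ with
$\calE_t(\cdot,0)=0$ and lateral Cauchy data $(\zeta-\zeta^*,\xi-\xi^*)$.
Following \cite{N}, we measure the noise by
\begin{equation}\label{noise}
 \|\zeta-\zeta^*,\xi-\xi^*\|_{\mathcal H}
 =\inf_{\calE\in\mathcal H}\|\calE\|_{H^3(Q)} .
\end{equation}
The infimum is attained, because $\mathcal H$ is closed and convex.

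\section{The convergence of the regularized solutions}\label{sec conv}

\subsection{The main result}

Let $D$ be a ball containing $\overline\Omega$. Assume that, for some
$x_0\in D\setminus\overline\Omega$,
\begin{equation}\label{monotone}
 (x-x_0)\cdot\nabla c(x)\ge0\quad\text{in }\Omega .
\end{equation}
Let $r>0$ and $R$ be the minimum and the maximum of $|x-x_0|$ on
$\overline\Omega$. Fix any $\eta>0$ such that
\begin{equation}\label{eta}
 \eta c+\sqrt{\eta/c}\;|x-x_0|\,|\nabla c|<1\quad\text{on }\overline\Omega .
\end{equation}
For example, \eqref{eta} holds for every $\eta\le\eta_0$, where
\begin{equation}\label{eta0}
 \eta_0=\Big(1+\sqrt m+\frac{m\operatorname{diam}D}{\sqrt{c_0}}\Big)^{-2},
 \qquad m=\|c\|_{C^1(\overline D)} .
\end{equation}
Indeed, in that case $\eta c\le\eta m\le\sqrt{\eta m}$, so the left side of
\eqref{eta} is at most $1-\sqrt{\eta_0}$.

\begin{Theorem}\label{main}
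Assume \eqref{monotone} and \eqref{eta}, and let $T\ge R/\sqrt\eta$. If
$\|\zeta-\zeta^*,\xi-\xi^*\|_{\mathcal H}\le\delta$, then for every $\alpha>0$,
\begin{equation}\label{rate}
 \|w_\alpha-w^*\|_{H^1(Q)}^2+\|p_{\delta,\alpha}-p^*\|_{H^1(\Omega)}^2
 \le C\big(\delta^2+\alpha\|w^*\|_{H^3(Q)}^2\big).
\end{equation}
The constant $C$ depends only on $\Omega$, $x_0$, $T$, $\eta$ and the
coefficients of $\calL$.
\end{Theorem}

\begin{remark}
The choice $\eta=\eta_0$ gives \cite[Theorem 5.1]{N}, with a stronger norm on
the source. There, $\eta_0$ is an unspecified, sufficiently small number
depending on $x_0$, $D$ and $\|c\|_{C^1(\overline D)}$. Formula \eqref{eta0}
supplies a value, which likewise does not depend on $\Omega$, $a$, $B$ or $h$.
It also displays the hyperbolicity constant $c_0$, which is implicit in
\cite{N}; Carleman estimates of this type are commonly stated with $c_0=1$, as
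in \cite[Lemma 2.1]{MZ}. If $c\equiv1$, then \eqref{eta} allows every $\eta<1$,
and hence every $T>R$.
\end{remark}

We translate the coordinates so that $x_0=0$. For $\lambda\ge1$, put
\[
 W=\exp\Big(\frac\lambda2\big(|x|^2-\eta t^2\big)\Big),\qquad
 k=\eta c(x)\in(0,1),\qquad q=k\eta t^2-|x|^2,
\]
and introduce the operators
\[
 X=x\cdot\nabla+kt\,\partial_t,\qquad M=X+\frac{d-1}2,\qquad S=P+\lambda^2q .
\]
If $v=Wz$, then
\begin{equation}\label{first}
 Wz_t=v_t+\lambda\eta t\,v,\qquad W\nabla z=\nabla v-\lambda x\,v .
\end{equation}
Applying these formulas twice, we get
\begin{equation}\label{conj}
 WPz=Sv+2\lambda Mv+\lambda(1+k)v .
\end{equation}
The next lemma compares the product $Sv\,Mv$ with
\[
 N=v_t^2+|\nabla v|^2+\lambda^2v^2 .
\]

\begin{Lemma}\label{identity}
For $v\in H^2(Q)$, let $\ell=|\nabla v|^2-cv_t^2+\lambda^2qv^2$ and
\[
 Y=2cv_t\,Mv+kt\,\ell,\qquad Z=\ell\,x-2(Mv)\nabla v .
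\]
Then
\begin{equation}\label{id}
 2\,Sv\,Mv=\Gamma+Y_t+\nabla\cdot Z,
\end{equation}
where
\begin{align*}
 \Gamma&=(1-k)\big(cv_t^2+|\nabla v|^2\big)+(x\cdot\nabla c)\,v_t^2
 +2\eta t\,v_t\,\nabla c\cdot\nabla v+\lambda^2\gamma v^2,\\
 \gamma&=(3+k)|x|^2-\big(k+3k^2+\eta\,x\cdot\nabla c\big)\,\eta t^2 .
\end{align*}
Under \eqref{monotone} and \eqref{eta}, there is $\mu>0$, independent of $v$
and $\lambda$, such that $\Gamma\ge\mu N$ wherever $W\ge1$.
\end{Lemma}

\begin{proof}
We have $(Mv)_t=M(v_t)+kv_t$ and
$\nabla(Mv)=M(\nabla v)+\nabla v+\eta t\,v_t\nabla c$. Therefore
\begin{align*}
 2\,Sv\,Mv={}&(2cv_t\,Mv)_t-\nabla\cdot\big(2(Mv)\nabla v\big)
 +2|\nabla v|^2-2kc\,v_t^2+2\eta t\,v_t\,\nabla c\cdot\nabla v\\
 &+2\nabla v\cdot M(\nabla v)-2cv_t\,M(v_t)+2\lambda^2qv\,Mv .
\end{align*}
To the three terms in the second line, apply the product rule
\[
 2by\,My=(kt\,by^2)_t+\nabla\cdot(by^2x)-\big(Xb+(1+k)b\big)y^2
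\]
with $(b,y)=(1,\partial_jv)$, $(-c,v_t)$ and $(\lambda^2q,v)$. Since
$Xc=x\cdot\nabla c$ and $Xq=(2k^2+\eta\,x\cdot\nabla c)\eta t^2-2|x|^2$, this
gives \eqref{id}.

By \eqref{eta}, there is a constant $\theta>0$ such that
$\beta:=\sqrt{\eta/c}\,|x|\,|\nabla c|\le1-k-\theta$ on $\overline\Omega$.
Suppose that $W\ge1$, that is, $\eta t^2\le|x|^2$. Then
\[
 |2\eta t\,v_t\,\nabla c\cdot\nabla v|\le\beta\big(cv_t^2+|\nabla v|^2\big),
 \qquad 0\le\eta\,x\cdot\nabla c\le\sqrt k\,\beta\le1-k .
\]
The second bound yields
$\gamma\ge(3+k)|x|^2-(1+3k^2)|x|^2\ge2(1-k)|x|^2$. Hence
\[
 \Gamma\ge\theta\big(cv_t^2+|\nabla v|^2+2r^2\lambda^2v^2\big),
\]
and we take $\mu=\theta\min\{c_0,1,2r^2\}$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Below, $C$ denotes positive constants with the dependence stated in the
theorem. In particular, they do not depend on $\lambda$. For $z\in H$, set
\[
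 \rho=cz_t^2+|\nabla z|^2+z^2+z(x,0)^2,\qquad
 E(t)=\int_\Omega\rho(x,t)\,dx,\qquad \overline E=\max_{[0,T]}E .
\]
By \eqref{lower},
\begin{equation}\label{Pz}
 |Pz|^2\le2|\calL z|^2+C\rho .
\end{equation}
In the first two steps we show that
\begin{equation}\label{stability}
 \overline E\le C\|\calL z\|_{L^2(Q)}^2\quad\text{for all }z\in H .
\end{equation}

\medskip\noindent{\bf Step 1. The weighted estimate.}
Let $v=Wz$. Since $W$ decreases in $t$,
\[
 W(x,t)\,|z(x,0)|\le|v(x,0)|\le|v(x,t)|+\int_0^T|v_t(x,s)|\,ds .
\]
This and \eqref{first} give
\begin{equation}\label{compare}
 \int_QW^2\rho\le C\int_QN .
\end{equation}
In the other direction, \eqref{first} and the formulas for $\Gamma$ and $Y$
give the pointwise bound
\begin{equation}\label{crude}
 N+|\Gamma|+|Y|\le CN\le C\lambda^2W^2\rho .
\end{equation}
Using Lemma \ref{identity} where $W\ge1$ and \eqref{crude} where $W<1$, we find
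that
\[
 \mu N\le\Gamma+C\lambda^2\rho\quad\text{in all of }Q .
\]

Integrate this inequality over $Q$ and use \eqref{id}. The divergence theorem
applies, because $Y$ and $Z$ belong to $W^{1,1}(Q)$. On $\Sigma$, the function
$v$ and its first derivatives vanish, so $Z=0$. At $t=0$ we have $v_t=Wz_t=0$,
so $Y=0$. At $t=T$ we have $W\le1$, since $\eta T^2\ge R^2$, so
$|Y|\le C\lambda^2\rho$ by \eqref{crude}. Thus
\begin{equation}\label{integrated}
 \mu\int_QN\le\int_Q2\,Sv\,Mv+C\lambda^2\overline E .
\end{equation}
By \eqref{conj} and \eqref{Pz},
\[
 2\,Sv\,Mv\le\frac{(Sv+2\lambda Mv)^2}{4\lambda}
 =\frac{\big(WPz-\lambda(1+k)v\big)^2}{4\lambda}
 \le\frac C\lambda\big(W^2|\calL z|^2+W^2\rho+N\big).
\]
By \eqref{compare}, the last two terms contribute at most
$C\lambda^{-1}\int_QN$ to \eqref{integrated}. For large $\lambda$, this is
absorbed by the left side. Using \eqref{compare} once more, together with
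$W^2\le e^{\lambda R^2}$, we obtain
\begin{equation}\label{weighted}
 \int_QW^2\rho\le Ce^{\lambda R^2}\|\calL z\|_{L^2(Q)}^2+C\lambda^2\overline E
 \quad\text{for }\lambda\ge\lambda_0,
\end{equation}
where $\lambda_0$ does not depend on $z$.

\medskip\noindent{\bf Step 2. The energy estimate.}
The term $z(x,0)^2$ does not depend on $t$, and $z_t=0$ on $\Sigma$. Hence
$E'=2\int_\Omega z_t(Pz+z)\,dx$, and \eqref{Pz} gives
\[
 |E'(t)|\le CE(t)+C\|\calL z(\cdot,t)\|_{L^2(\Omega)}^2 .
\]
By Gr\"onwall's inequality, applied forward and backward from the time $s$,
\[
 \overline E\le CE(s)+C\|\calL z\|_{L^2(Q)}^2\quad\text{for every }s\in[0,T].
\]
Average this over $0<s<r/\sqrt{2\eta}$. These times lie in $(0,T)$, and for
them $W^2\ge e^{\lambda r^2/2}$ throughout $\Omega$. By \eqref{weighted},
\[
 \overline E\le Ce^{-\lambda r^2/2}\int_QW^2\rho+C\|\calL z\|_{L^2(Q)}^2
 \le C\lambda^2e^{-\lambda r^2/2}\,\overline E
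 +Ce^{\lambda R^2}\|\calL z\|_{L^2(Q)}^2 .
\]
Fix $\lambda\ge\lambda_0$ so large that the coefficient of $\overline E$ on the
right is at most $1/2$. This proves \eqref{stability}.

\medskip\noindent{\bf Step 3. The minimizer.}
Let $\calE$ attain the infimum in \eqref{noise}. Then
$\|\calE\|_{H^3(Q)}\le\delta$ and $w^*+\calE\in K$. Since
$\calL w^*=\mathcal F$,
\[
 \|\calL(w_\alpha-w^*)\|_{L^2(Q)}^2\le\J_\alpha(w_\alpha)
 \le\J_\alpha(w^*+\calE)
 =\|\calL\calE\|_{L^2(Q)}^2+\alpha\|w^*+\calE\|_{H^3(Q)}^2 .
\]
For $\alpha\le1$, which includes the range considered in \cite{N}, it follows
that $z=w_\alpha-w^*-\calE\in H$ satisfies
\begin{equation}\label{residual}
 \|\calL z\|_{L^2(Q)}^2\le C\big(\delta^2+\alpha\|w^*\|_{H^3(Q)}^2\big).
\end{equation}
For $\alpha>1$, dividing $\J_\alpha(w_\alpha)\le\J_\alpha(w^*+\calE)$ by
$\alpha$ gives $\|w_\alpha\|_{H^3(Q)}^2\le C(\delta^2+\|w^*\|_{H^3(Q)}^2)$, so
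\eqref{residual} holds in that case too. Finally,
\[
 w_\alpha-w^*=z+\calE,\qquad p_{\delta,\alpha}-p^*=c\,(z+\calE)(\cdot,0).
\]
Since $c\in C^1(\overline\Omega)$ and
$\|\calE(\cdot,0)\|_{H^1(\Omega)}\le C\|\calE\|_{H^2(Q)}$, the left side of
\eqref{rate} is at most $C(\overline E+\delta^2)$. Now \eqref{stability} and
\eqref{residual} give \eqref{rate}. \qed

\section{Concluding remarks}\label{sec rem}

We have derived the convergence theorem of \cite{N} from the identity
\eqref{id} and the ordinary energy estimate. The weighted Volterra inequality
in \cite{N} gains a factor $\lambda^{-1}$ on the nonlocal term. That gain is
unnecessary, because Step 1 already places the factor $\lambda^{-1}$ in front
of every lower order term. The proof applies without change to any linear
operator satisfying \eqref{lower}.

The observation time can also be reduced to $\eta T^2>R^2-r^2$. Put
$\sigma=\max\{0,R^2-\eta T^2\}<r^2$ and multiply $W$ by the constant
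$e^{-\lambda\sigma/2}$. The new weight is at most $1$ at $t=T$, and $W\ge1$
still implies $\eta t^2\le|x|^2$. So Step 1 is unchanged, and Step 2 holds with
$r^2-\sigma$ in place of $r^2$. For $c\equiv1$, this is the time condition of
\cite[Theorem 1]{HIY}.

\end{document}
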